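\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sol}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}

\title{The exact range of De Giorgi--Nash--Moser estimates for parabolic equations with coarsely elliptic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when local boundedness and the Harnack inequality hold for divergence form parabolic equations, with constants that depend only on the coarse-grained ellipticity of the coefficients on space-time cubes. The coefficients may depend on time and need not be symmetric. Unlike in the elliptic theory, the two estimates have different ranges. The proofs rest on time reversal and a multiscale De Giorgi iteration.
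\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 35B65; secondary 35K10, 35K65, 35B27.

\noindent\emph{Keywords.} Coarse ellipticity, parabolic Harnack inequality, local boundedness, time reversal, nonsymmetric coefficients.

\section{Introduction}

This paper concerns pointwise estimates for solutions of
\begin{equation}\label{eq}
Lu:=\partial_tu-\dv(a(t,x)\nabla u)=0\qquad\text{in }Q_0=(0,1)\times(0,1)^d,\quad d\ge2.
\end{equation}
Here $a$ is a measurable real matrix field with symmetric part $a_s$. We assume that $a$ is bounded and that $a_s\ge\varepsilon I$ for some $\varepsilon>0$. This assumption is only qualitative: \emph{no constant below depends on $\varepsilon$ or on $\|a\|_\infty$}. Our estimates are thus a priori estimates, which hold uniformly along suitable regularizations of singular or degenerate fields.

The quantitative hypothesis is the following. Let $\D_k$, $k\ge0$, be the partition of $Q_0$ into congruent parabolic cubes $Q=I\times B$, where $|I|=9^{-k}$ and $B$ has side $3^{-k}$. Let $\Sol(Q)$ be the space of solutions in $Q$ that belong to $L^2(I;H^1(B))$, and put $\En_Q(u)=\int_Q\nabla u\cdot a\nabla u$. Define $\Lambda(Q)$ and $\Gamma(Q)$ as the smallest constants such that
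\begin{equation}\label{def}
\Big|\int_Qa\nabla u\Big|^2\le\Lambda(Q)|Q|\,\En_Q(u),\qquad
\Big|\int_Q\nabla u\Big|^2\le\Gamma(Q)|Q|\,\En_Q(u)\qquad\text{for all }u\in\Sol(Q).
\end{equation}
One may think of $\Lambda(Q)$ and $\Gamma(Q)^{-1}$ as the upper and lower effective diffusivities of $Q$. Let $\Lambda_k$ and $\Gamma_k$ be the step functions equal to $\Lambda(Q)$ and $\Gamma(Q)$ on each $Q\in\D_k$. Given $p,q\in[1,\infty]$, $\alpha,\beta\ge0$ and $K\ge1$, we call $a$ \emph{coarsely elliptic} if for all $k\ge0$:
\begin{itemize}
\item[(A.1)] $\|\Lambda_k\|_{L^p(Q_0)}\le K3^{2\alpha k}$,
\item[(A.2)] $\|\Gamma_k\|_{L^q(Q_0)}\le K3^{2\beta k}$.
\end{itemize}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Lambda(Q)\le\frac1{|Q|}\int_Q|aa_s^{-1}a^T|,\qquad \Gamma(Q)\le\frac1{|Q|}\int_Q|a_s^{-1}|.
\end{equation}
So (A.1) and (A.2) follow from moment bounds on the coefficients, or merely from bounds on their averages over cubes. The inequalities \eqref{CS} can be far from equalities.

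For uniformly elliptic $a$, local boundedness and the Harnack inequality go back to Nash \cite{N} and Moser \cite{M}. For elliptic equations with $|a|\in L^p$ and $|a^{-1}|\in L^q$, both were proved by Trudinger \cite{T} when $1/p+1/q<2/d$, and by Bella and Sch\"affner \cite{BS1} when $1/p+1/q<2/(d-1)$. Parabolic equations under integrability conditions were treated by Kruzhkov and Kolodii \cite{KK}. On the lattice, Bella and Sch\"affner \cite{BS2} studied static coefficients, and Andres, Chiarini and Slowik \cite{ACS} studied time-dependent ones under a condition equivalent to $(d+2)/p+d/q<2$.

Coarse ellipticity was introduced by Armstrong and Kuusi \cite{AK}. It matters because the coarse-grained quantities are the ones that renormalization arguments control. Armstrong, Avelin, De Filippis, Kuusi and Mingione \cite{AADKM} developed an elliptic De Giorgi--Nash--Moser theory for symmetric coefficients under a hypothesis of this type. Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT} then used quantities defined by solutions alone, and reached the optimal range
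\begin{equation}\label{ell}
\alpha+\beta+\frac{d-1}2\Big(\frac1p+\frac1q\Big)<1
\end{equation}
for both estimates when $d\ge3$. (They denote our $\alpha,\beta$ by $s,t$, and sum over the scales.) The parabolic coarse-grained matrices, to which \eqref{def} corresponds, come from the work of Armstrong, Bordas and Mourrat \cite{ABM} and of Lau \cite{Lau} on homogenization. As far as we know, neither local boundedness nor the Harnack inequality has been obtained from them.

We solve this problem for all exponents. Put $\theta_0=2-\frac{d+2}p-\frac dq$ and
\begin{align*}
\theta_1&=\theta_0-2\alpha\Big(1+\frac1q\Big)-2\beta\Big(1-\frac1p\Big),\\
\theta_2&=\theta_0-\alpha\Big(3-\frac{d-1}q\Big)-\beta\Big(1+\frac{d-1}p\Big),\\
\theta_3&=1-2\beta-\frac1q .
\end{align*}
We prove that \emph{coarse ellipticity implies a uniform local bound if and only if $\theta_1,\theta_2>0$, and implies a uniform Harnack inequality if and only if $\theta_1,\theta_2,\theta_3>0$} (Theorem \ref{main}). For $p=q=\infty$ the three conditions read
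\[
\alpha+\beta<1,\qquad 3\alpha+\beta<2,\qquad \beta<\tfrac12,
\]
and only the first appears in \eqref{ell}. For $\alpha=\beta=0$ they reduce to the moment condition of \cite{ACS}.

There are two main difficulties. First, \eqref{def} says nothing about truncations of solutions, and the Dirichlet principle used in \cite{AAKT} is not available. We handle the missing term by testing with solutions of the time-reversed equation, for which the maximum principle gives a bound free of any ellipticity constant. Second, the flux $a\nabla u$ is controlled only through its averages. The energy estimate therefore needs regularity of $u$ in time, which has to come from the flux itself. We close this loop by smoothing on boxes whose shape depends on the exponents.

Several ideas are borrowed. The telescoping over scales is that of the multiscale Poincar\'e inequalities in \cite{AKM,AK}. The compactness argument that excludes jumps is in the spirit of \cite{GIMV}. The use of the adjoint equation for lower bounds goes back to \cite{N,FS}. Rapidly moving subsolutions were used by Albritton and Dong \cite{AD} in counterexamples for divergence-free drifts.

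The paper is arranged as follows. In Section 2 we show that coarse ellipticity is invariant under time reversal, and we extend \eqref{def} to convex functions of solutions. Section 3 proves local boundedness. Section 4 proves the Harnack inequality, with a constant that is obtained by compactness and is not explicit. In Section 5 we construct the counterexamples, including the borderline cases, and state the resulting characterization.

\section{Preliminaries}

A \emph{box} is a product $U=I\times B\subset Q_0$ of $d+1$ open intervals. For $h>0$, let $U_h$ be the box obtained by moving every face of $U$ inward by $h$. A \emph{solution} in $U$ is a function with $u,\nabla u\in L^2_{\rm loc}(U)$ and $Lu=0$ in distributions. The adjoint operator is $L^*u=-\partial_tu-\dv(a^T\nabla u)$. We write $E_k$ for the operator of averaging over the cubes of $\D_k$.

We use the classical theory for bounded uniformly elliptic coefficients \cite[Chapter III]{LSU} only qualitatively. It gives the continuity of solutions, the chain rule, the solvability of initial-boundary value problems, the energy identity and the comparison principle. We also use two elementary facts \cite[Lemmas 6.1 and 7.1]{G}.
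\begin{itemize}
\item[(I.1)] Let $f\ge0$ be bounded on $[h/2,h]$, and let $\vartheta<1$. If $f(\epsilon+\eta)\le\vartheta f(\epsilon)+A\eta^{-N}$ whenever $h/2\le\epsilon<\epsilon+\eta\le h$, then $f(h)\le C(\vartheta,N)Ah^{-N}$.
\item[(I.2)] If $0\le Y_{j+1}\le Ab^jY_j^{1+\kappa}$ for $j\ge1$, with $b>1$ and $\kappa>0$, and if $0\le Y_1\le c(b,\kappa)A^{-1/\kappa}$, then $Y_j\to0$.
\end{itemize}

The first lemma rewrites the conditions on the exponents.

\begin{lemma}\label{exp}
Suppose $\theta_1,\theta_2\ge0$. Then $p>1$, $\alpha+1/p\le1$ and $\beta+1/q\le1$. There is a unique $\gamma\in[0,2]$ such that, with $m=\max\{1,(1+\gamma)/2\}$,
\begin{equation}\label{gamma}
\gamma+\frac{d+\gamma}q+2\beta m=2.
\end{equation}
The number
\begin{equation}\label{sigma}
\sigma:=\gamma-\frac{d+\gamma}p-2\alpha m
\end{equation}
is positive if and only if $\theta_1,\theta_2>0$. In that case $\gamma>0$, $\alpha+1/p<1$ and $\beta+1/q<1$.
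\end{lemma}

\begin{proof}
We have $\theta_1\le2-(d+2)/p-2\alpha$, which gives the assertions about $p$ and $\alpha$. Also
\[
\theta_1=(1-1/p)(2-2\beta-d/q)-(1+1/q)(2\alpha+d/p).
\]
Hence $2\beta+d/q\le2$, with strict inequality if $\theta_1>0$. This gives the assertions about $\beta$. It also gives those about $\gamma$, because the left side of \eqref{gamma} is continuous and strictly increasing in $\gamma$.

Let $m_1=1$, $m_2=(1+\gamma)/2$, and
\[
\sigma_i=\gamma-\frac{d+\gamma}p-2\alpha m_i\ge\sigma,\qquad
\tau_i=2-\gamma-\frac{d+\gamma}q-2\beta m_i\ge0.
\]
Expanding the products shows that
\[
\theta_1=(1+1/q)\sigma_1+(1-1/p)\tau_1,\qquad
\theta_2=(1+\beta+1/q)\sigma_2+(1-\alpha-1/p)\tau_2.
\]
Thus $\sigma>0$ implies $\theta_1,\theta_2>0$. Conversely, for an index $i$ with $m_i=m$ we have $\tau_i=0$ and $\sigma_i=\sigma$, so $\theta_i>0$ implies $\sigma>0$.
\end{proof}

A symmetry between $L$ and $L^*$ is part of the variational framework of \cite{ABM,Lau}. We give a direct proof of the form that we need.

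\begin{lemma}\label{rev}
If $a$ satisfies {\rm(A.1)} and {\rm(A.2)}, then so does the time-reversed field $a^T(1-t,x)$, with the same parameters.
\end{lemma}

\begin{proof}
The reflection $t\mapsto1-t$ preserves $\D_k$. So let $Q=(t_0,t_1)\times B\in\D_k$, and let $u^*\in L^2(t_0,t_1;H^1(B))$ satisfy $L^*u^*=0$. It suffices to prove \eqref{def} for $u^*$, with $a^T$ in place of $a$.

Put $f=2a_s\nabla u^*$, so that $Lu^*=-\dv f$. We solve
\begin{equation}\label{aux}
\langle\partial_tw,\varphi\rangle+\int_Ba\nabla w\cdot\nabla\varphi=\int_Bf\cdot\nabla\varphi
\end{equation}
in two ways. In both cases $u=u^*-w$ belongs to $\Sol(Q)$, and the energy identity gives $\En_Q(w)\le\int_Qf\cdot\nabla w$. Consequently
\[
\En_Q(u)=\En_Q(u^*)-\int_Qf\cdot\nabla w+\En_Q(w)\le\En_Q(u^*).
\]

First take $w(t)$ and $\varphi$ in $H^1_0(B)$, with $w(t_0)=0$. Then $\int_Q\nabla u=\int_Q\nabla u^*$, and the gradient inequality for $u^*$ follows from that for $u$.

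Next take $w(t)$ and $\varphi$ in $H^1(B)$, with $w(t_0)=w(t_1)$. Such a $w$ exists because the map $w(t_0)\mapsto w(t_1)$ is an affine strict contraction of the mean-zero functions in $L^2(B)$. Choosing $\varphi=x_i$ in \eqref{aux} and integrating in time gives $\int_Qa\nabla w=\int_Qf$. Hence $\int_Qa\nabla u=-\int_Qa^T\nabla u^*$, and the flux inequality follows.
\end{proof}

\begin{definition}
A function $v$ is \emph{admissible} in a box $U$ if $v=F(u)$, where $u$ is a solution in $U$, and $F$ is a $C^2$ function with $F''\ge0$ and $0\le F\le1$ on the range of $u$. We then put
\[
\mu_v=F''(u)\nabla u\cdot a\nabla u=-Lv,\qquad \nu_v=\mu_v+\nabla v\cdot a\nabla v,
\]
and regard these nonnegative functions also as measures.
\end{definition}

\begin{lemma}\label{repl}
Let $v$ be admissible in $U$, and let $Q\in\D_k$ satisfy $\overline Q\subset U$. Then
\[
\Big|\int_Q\nabla v\Big|\le2\big(\Gamma(Q)|Q|\nu_v(Q)\big)^{1/2},\qquad
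\Big|\int_Qa\nabla v\Big|\le2\big(\Lambda(Q)|Q|\nu_v(Q)\big)^{1/2}+\sqrt d\,3^{-k}\nu_v(Q).
\]
\end{lemma}

\begin{proof}
Write $Q=(t_0,t_1)\times B$, and let a subscript $\epsilon$ denote mollification in space and time. Then $Lv_\epsilon=-(\mu_v)_\epsilon+\dv f_\epsilon$, where $f_\epsilon:=(a\nabla v)_\epsilon-a\nabla v_\epsilon\to0$ in $L^2(Q)$. Let $w$ solve $Lw=Lv_\epsilon$ in $Q$ with zero initial and lateral values.

The function $\hat u=v_\epsilon-w$ belongs to $\Sol(Q)$. By the maximum principle $0\le\hat u\le1$, so $|w|\le1$. The energy identity now gives
\[
\En_Q(w)\le\int_Q(\mu_v)_\epsilon+\|f_\epsilon\|_2\|\nabla w\|_2 .
\]
As $\epsilon\to0$ we obtain $\En_Q(w)\le\mu_v(Q)+o(1)$, and hence $\En_Q(\hat u)\le4\nu_v(Q)+o(1)$. Since $\int_Q\nabla w=0$, the first inequality follows from \eqref{def} for $\hat u$.

For the second it remains to bound the flux of $w$. Let $e$ be a unit vector. Let $\chi$ vanish at time $t_1$ and on the lateral boundary, and solve $L^*(e\cdot x+\chi)=0$ in $Q$. The maximum principle gives $|\chi|\le\sqrt d\,3^{-k}$. Testing the equation of $\chi$ with $w$, and that of $w$ with $\chi$, we find
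\[
\int_Qe\cdot a\nabla w=\int_Q(\mu_v)_\epsilon\,\chi+\int_Qf_\epsilon\cdot\nabla\chi\le\sqrt d\,3^{-k}\mu_v(Q)+o(1).\qedhere
\]
\end{proof}

\section{Local boundedness with coarsely elliptic coefficients}

In Sections 3 and 4 we assume (A.1), (A.2) and $\theta_1,\theta_2>0$. We take $\gamma,m,\sigma$ from Lemma \ref{exp}, and note that $0<\sigma\le\gamma\le2$. Unless stated otherwise, the positive constants $c,C,N$ depend only on $d,p,q,\alpha,\beta,K$. Define $\bar p,\bar q\in(1,2]$ and $P\in[2,\infty)$ by
\[
\frac2{\bar p}=1+\frac1p,\qquad\frac2{\bar q}=1+\frac1q,\qquad\frac2P=1-\frac1p .
\]
Thus $P$ is conjugate to $\bar p$, and $\alpha<2/P\le1$.

\subsection{Flux and translation estimates}

In this subsection $v$ is admissible in $U$ and $\nu_v(U)\le Z$. By Lemma \ref{repl} and H\"older's inequality, the following bounds hold on the union of the cubes of $\D_j$ whose closures lie in $U$:
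\begin{equation}\label{avg}
\begin{gathered}
\|E_j\nabla v\|_{\bar q}\le C3^{\beta j}Z^{1/2},\\
|E_j(a\nabla v)|\le J_j+R_j,\qquad\|J_j\|_{\bar p}\le C3^{\alpha j}Z^{1/2},\qquad\|R_j\|_1\le C3^{-j}Z.
\end{gathered}
\end{equation}

\begin{lemma}\label{flux}
Let $g$ be a measurable vector field with $|g|\le1$ that vanishes outside $U_h$. If $3^{-k}\le h$, then
\[
\Big|\int g\cdot a\nabla v\Big|\le CZ^{1/2}\Big(3^{\alpha k}\|g\|_P+\sum_{j\ge k}3^{\alpha j}\|g-E_jg\|_P\Big)+C3^{-k}Z.
\]
\end{lemma}

\begin{proof}
Every cube of $\D_k$ that meets $U_h$ has its closure in $U$. For $f\in L^2_{\rm loc}(U)$ we therefore have
\begin{equation}\label{tele}
\int f\cdot g=\int E_kf\cdot E_kg+\sum_{j\ge k}\int E_{j+1}f\cdot E_{j+1}(g-E_jg).
\end{equation}
Take $f=a\nabla v$ and use \eqref{avg}. Pair the terms $J_j$ with the $L^P$ norm and the terms $R_j$ with the $L^\infty$ norm.
\end{proof}

Fix a smooth $\Phi\ge0$ with integral one and support in $(-1,1)^{d+1}$. For $0<\rho<1$ set
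\[
\Phi_\rho(t,x)=\rho^{-2m-d}\Phi(t/\rho^{2m},x/\rho),\qquad
\Pi_\rho=[-\rho^{2m},\rho^{2m}]\times[-\rho,\rho]^d .
\]

\begin{lemma}\label{mod}
We have
\[
\int_{U_{7\rho}}|v-v*\Phi_\rho|^2+\sup_{y\in\Pi_\rho}\int_{U_{7\rho}}|v(\cdot+y)-v|^2\le C\omega(\rho),
\]
where
\[
\omega(\rho)=\rho^{e_1}Z^{\bar q/2}+\rho^{e_2}Z^{\bar p/2}+\rho^{2m}Z,\qquad
e_1=(1-\beta m)\bar q,\quad e_2=((2-\alpha)m-1)\bar p.
\]
Moreover, $\omega(\rho)\le3Z\rho^\gamma$ if $\rho^d\le Z$.
\end{lemma}

\begin{proof}
By \eqref{gamma}, \eqref{sigma} and $2m\ge1+\gamma$,
\[
e_1+\frac{d\bar q}2=d+\gamma,\qquad
e_2+\frac{d\bar p}2\ge\frac{\bar p}2(d+2\gamma-2\alpha m)\ge d+\gamma .
\]
Since $\bar p,\bar q\le2$, this proves the last assertion. It also shows that $e_1,e_2\ge\gamma>0$.

Put $\ell=\rho^m$ and $v_\rho=v*\Phi_\rho$, and choose $k$ with $\ell/3<3^{-k}\le\ell$. Let $\Psi$ be $\Phi_\rho$ or $\rho\,\partial_{x_i}\Phi_\rho$. For $j\ge k$, the oscillation of $\Psi(z-\cdot)$ on a cube of $\D_j$ is at most $C3^{k-j}\rho^{-2m-d}$. Put $\overline\Phi=\rho^{-2m-d}1_{2\Pi_\rho}$, so that $\|\overline\Phi\|_1\le C$. Then \eqref{tele} gives
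\[
|f*\Psi|\le C\sum_{j\ge k}3^{k-j}\,\overline\Phi*|E_jf|\qquad\text{in }U_{4\rho}.
\]
We apply this to
\[
\nabla v_\rho=(\nabla v)*\Phi_\rho,\qquad
\partial_tv_\rho=\sum_i(a\nabla v)_i*\partial_{x_i}\Phi_\rho-\mu_v*\Phi_\rho .
\]
Using \eqref{avg} and $\alpha,\beta<1$, we obtain in $U_{4\rho}$
\[
\|\nabla v_\rho\|_{\bar q}\le C\ell^{-\beta}Z^{1/2},\qquad
|\partial_tv_\rho|\le J+R,\quad\|J\|_{\bar p}\le C\rho^{-1}\ell^{-\alpha}Z^{1/2},\quad\|R\|_1\le CZ.
\]
Hence, for $y\in\Pi_\rho$, we have $|v_\rho(\cdot+y)-v_\rho|\le\min\{1,f_1+f_2+f_3\}$ in $U_{5\rho}$, where $f_i\ge0$ and
\[
\|f_1\|_{\bar q}\le C\rho\ell^{-\beta}Z^{1/2},\qquad
\|f_2\|_{\bar p}\le C\rho^{-1}\ell^{2-\alpha}Z^{1/2},\qquad
\|f_3\|_1\le C\ell^2Z.
\]
The square of the minimum is at most $9(f_1^{\bar q}+f_2^{\bar p}+f_3)$. Therefore
\begin{equation}\label{smooth}
\sup_{y\in\Pi_\rho}\int_{U_{5\rho}}|v_\rho(\cdot+y)-v_\rho|^2\le C\omega(\rho).
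\end{equation}

Next write
\[
v_{\rho/2}-v_\rho=(v_{\rho/2}-v_{\rho/2}*\Phi_\rho)+(v_\rho*\Phi_{\rho/2}-v_\rho).
\]
Each element of $\Pi_\rho$ is a sum of $\lceil4^m\rceil$ equal elements of $\Pi_{\rho/2}$. So \eqref{smooth}, applied with $\rho$ and $\rho/2$, gives $\|v_{\rho/2}-v_\rho\|_{L^2(U_{6\rho})}\le C\omega(\rho)^{1/2}$. Summing over the radii $2^{-i}\rho$ yields the same bound for $v-v_\rho$. Together with \eqref{smooth}, this proves the lemma.
\end{proof}

\subsection{Energy estimates}

For $v$ admissible in $U=I\times B$, set
\[
Y(v,U)=\nu_v(U)+\sup_{t\in I}\int_Bv(t,x)\,dx .
\]
The function $H=v+v^2/2$ satisfies $-LH=(1+v)\mu_v+\nabla v\cdot a\nabla v\ge\nu_v$. Let $\phi\in C_c^\infty(U_{h/2})$ satisfy $0\le\phi\le1$ and $\phi=1$ on $U_h$, with derivatives of order $i\le2$ bounded by $Ch^{-i}$. Testing with $\phi$ up to time $\tau$ gives
\begin{equation}\label{energy}
Y(v,U_h)\le2\int H|\partial_t\phi|+2\sup_\tau\Big|\int_{\{t<\tau\}}\nabla\phi\cdot a\nabla H\Big|.
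\end{equation}

\begin{lemma}\label{cacc}
If $v$ is admissible in $U$ and $0<h<1$, then $Y(v,U_h)\le Ch^{-4}$.
\end{lemma}

\begin{proof}
Let $\epsilon,\eta\in(0,1)$ and $Z=Y(v,U_\epsilon)<\infty$. We use \eqref{energy} with $U_\epsilon$ and $\eta$ in place of $U$ and $h$. The function $\frac23H$ is admissible, and $\nu_{2H/3}\le3\nu_v$. The field $g=c\eta1_{\{t<\tau\}}\nabla\phi$ satisfies $|g|\le1$ and
\[
\|g-E_jg\|_P\le C(\eta^{-1}3^{-j}+3^{-2j/P}).
\]
Since $\alpha<2/P\le1$, Lemma \ref{flux} gives, whenever $3^{-k}\le\eta/2$,
\[
Y(v,U_{\epsilon+\eta})\le C\eta^{-1}\big(1+(3^{\alpha k}+\eta^{-1})Z^{1/2}+3^{-k}Z\big).
\]
Take $3^{-k}$ comparable to a small multiple of $\eta$. By Young's inequality the right side is then at most $Z/2+C\eta^{-4}$. Now apply (I.1).
\end{proof}

For $0<h<1$, fix a convex $C^2$ function $G_h$ with $G_h=0$ on $(-\infty,h]$, $G_h'=1$ on $[2h,\infty)$ and $G_h''\le2/h$. If $v$ is admissible, then so is $G_h(v)$, and $v-2h\le G_h(v)\le v$. The next lemma gives the gain that drives the iteration.

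\begin{lemma}\label{step}
Let $v$ be admissible in $U$. Suppose that $r,Z>0$ satisfy
\[
Y(v,U)\le Z,\qquad r^d\le Z,\qquad|\{v>h\}\cap U_{h/4}|\le Zr^\gamma .
\]
Then $Y(G_h(v),U_h)\le Ch^{-2}Zr^{\sigma/2}$.
\end{lemma}

\begin{proof}
We have $\nu_{G_h(v)}\le3h^{-1}\nu_v$ and $\sigma/2\le1$. This settles the case $r\ge h/100$, so assume $r<h/100$.

Apply \eqref{energy} to $G_h(v)$. The corresponding $H$ vanishes on $\{v\le h\}$, so the first term is at most $Ch^{-1}Zr^\gamma$. For the second term, write $\nabla H=b(v)\nabla v$ with $b=(1+G_h)G_h'$. On $[0,1]$ we have $0\le b\le2$ and $|b'|\le C/h$, and $b=0$ on $[0,h]$. Put
\[
g_0=ch\,b(v)\nabla\phi,\qquad g=1_{\{t<\tau\}}g_0,
\]
with $c$ so small that $|g_0|\le1$. It remains to prove
\begin{equation}\label{goal}
\Big|\int g\cdot a\nabla v\Big|\le Ch^{-1}Zr^{\sigma/2}.
\end{equation}

By hypothesis, $\|g\|_P^P\le Zr^\gamma$. For $\rho\le r$ and $y\in\Pi_\rho$,
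\[
|g_0(\cdot+y)-g_0|\le Ch^{-1}\big(|v(\cdot+y)-v|+\rho1_{\{v>h\}}\big)1_{U_{h/4}} .
\]
Moreover, every time slice of $\{v>h\}$ has measure at most $Z/h$. So the integral of $|g_0|^2$ over $\{|t-\tau|\le\rho^{2m}\}$ is at most $2\rho^{2m}Z/h$. By Lemma \ref{mod} and $\gamma\le2\le2m$, we get
\[
\sup_{y\in\Pi_\rho}\|g(\cdot+y)-g\|_2^2\le Ch^{-2}Z\rho^\gamma\qquad(\rho\le r).
\]

Choose $k$ with $r^m/3<3^{-k}\le r^m$, and put $\rho_j=3^{-j/m}\le r$ for $j\ge k$. The difference of two points in a cube of $\D_j$ lies in $\Pi_{\rho_j}$. Hence
\[
\|g-E_jg\|_P^P\le C\|g-E_jg\|_2^2\le Ch^{-2}Z\rho_j^\gamma .
\]
By \eqref{sigma}, $\gamma/P-\alpha m=\sigma/2+d/(2p)>0$. The series in Lemma \ref{flux} is therefore bounded by a convergent geometric series, and
\[
\Big|\int g\cdot a\nabla v\Big|\le Ch^{-1}Z^{1-1/(2p)}r^{\sigma/2+d/(2p)}+Cr^mZ.
\]
Since $r^d\le Z$, this gives \eqref{goal}.
\end{proof}

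\subsection{The supremum bound}

\begin{proposition}\label{DG}
There are $c,N>0$ with the following property. If $v$ is admissible in $U$, $0<h<1$ and $\int_Uv\le ch^N$, then $v\le1/2$ in $U_h$.
\end{proposition}

\begin{proof}
We first show that for every box $U$, every $v$ admissible in $U$ and every $0<\eta<1$,
\begin{equation}\label{rec}
Y(G_\eta(v),U_\eta)\le C\eta^{-6}Y(v,U)^{1+\sigma/(2d)}.
\end{equation}
We may assume that $Y:=Y(v,U)\in(0,\infty)$. Define $r$ by $r^d=(1+4\sup\Phi)Y/\eta$, so that $Y\le r^d$. We claim that
\[
|\{v>\eta\}\cap U_{\eta/4}|\le C\eta^{-2}r^{d+\gamma}.
\]
If $r\ge\eta/100$, this follows from $|\{v>\eta\}|\le Y/\eta\le r^d$. If $r<\eta/100$, then
\[
v*\Phi_r\le2(\sup\Phi)Yr^{-d}\le\eta/2\qquad\text{in }U_{\eta/4},
\]
and the claim follows from Chebyshev's inequality and Lemma \ref{mod} with $Z=r^d$. Now Lemma \ref{step}, with $Z=C\eta^{-2}r^d$, bounds the left side of \eqref{rec} by $C\eta^{-4}r^{d+\sigma/2}$. This proves \eqref{rec}.

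Let $v$ be as in the statement. We may assume that $\epsilon:=\int_Uv\in(0,1]$. Put $\eta_j=2^{-j}h/16$, and define
\[
v_0=v,\quad U^0=U_{h/2},\qquad v_{j+1}=G_{\eta_j}(v_j),\quad U^{j+1}=(U^j)_{\eta_j},\qquad Y_j=Y(v_j,U^j).
\]
Lemma \ref{cacc} gives $Y_0\le Ch^{-4}$, and $|\{v>\eta_0\}|\le16\epsilon/h$. So Lemma \ref{step} applies with $Z=Ch^{-4}$ and $r=\epsilon^{1/\gamma}$, and gives $Y_1\le Ch^{-6}\epsilon^{\sigma/(2\gamma)}$. By \eqref{rec},
\[
Y_{j+1}\le Ch^{-6}64^jY_j^{1+\sigma/(2d)}.
\]
Thus (I.2) yields $Y_j\to0$ if $\epsilon\le ch^N$, for suitable $c$ and $N$. Since $U_h\subset U^j$ and $v_j\ge(v-h/4)_+$, we conclude that $v\le h/4$ in $U_h$.
\end{proof}

\begin{theorem}\label{bdd}
Assume {\rm(A.1)}, {\rm(A.2)} and $\theta_1,\theta_2>0$. There are $C,N$, depending only on $d,p,q,\alpha,\beta,K$, such that every solution $u$ in a box $U\subset Q_0$ satisfies
\[
\sup_{U_h}|u|\le Ch^{-N}\int_U|u|\qquad(0<h<1).
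\]
\end{theorem}

\begin{proof}
Let $M(\epsilon)=\sup_{U_\epsilon}|u|$, which is finite for $\epsilon>0$. If $M(\epsilon)>0$, then $v=u^2/M(\epsilon)^2$ is admissible in $U_\epsilon$, and $\int_{U_\epsilon}v\le M(\epsilon)^{-1}\int_U|u|$. By Proposition \ref{DG}, either $M(\epsilon+\eta)\le2^{-1/2}M(\epsilon)$ or $M(\epsilon)\le C\eta^{-N}\int_U|u|$. In both cases
\[
M(\epsilon+\eta)\le2^{-1/2}M(\epsilon)+C\eta^{-N}\int_U|u|.
\]
The theorem follows from (I.1).
\end{proof}

\section{The Harnack inequality}

In addition to the assumptions of Section 3, we now assume one of the following:
\begin{itemize}
\item[(B.1)] $\theta_3>0$,
\item[(B.2)] $\int_{Q_0}|a_s^{-1}|\le K$.
\end{itemize}

\subsection{Propagation of positivity}

\begin{proposition}\label{growth}
For each $h\in(0,1)$ there is $c_h>0$, depending only on $h,d,p,q,\alpha,\beta,K$, with the following property. If $u\ge0$ is a solution in a box $U$ and
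\[
|\{u\ge1\}\cap U_h\cap\{t<\tau\}|\ge h
\]
for some $\tau$, then $u\ge c_h$ in $U_h\cap\{t>\tau+h\}$.
\end{proposition}

\begin{proof}
Suppose not. Then there are fields $a_n$, solutions $u_n$, boxes and times that satisfy the hypotheses, and points $z_n$ in the corresponding later sets with
\begin{equation}\label{contra}
u_n(z_n)<n^{-2n}.
\end{equation}
Along a subsequence the boxes and the times converge. Shrink the limit box by $h/4$, increase the limit time by $h/4$, and replace $h$ by $h/2$. We may then assume that $U=I\times B$ and $\tau$ do not depend on $n$.

Choose $i_n\in\{0,\dots,n-1\}$ with $|\{n^{-2i_n-2}<u_n<n^{-2i_n}\}|\le1/n$. Define
\[
s_n=-\frac{\log(n^{2i_n}u_n+1/n)}{\log n}\le1,\qquad v_n=(s_n)_+^3 .
\]
Then $v_n$ is admissible for $a_n$, and
\begin{equation}\label{log}
\mu_{v_n}=\big(6(s_n)_++3(s_n)_+^2\log n\big)\nabla s_n\cdot a_n\nabla s_n\ge\frac{\log n}3\,\nabla v_n\cdot a_n\nabla v_n .
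\end{equation}
By Lemma \ref{cacc}, the measures $\nu_{v_n}$ are bounded on each compact subset of $U$, uniformly in $n$. By Lemma \ref{mod} and the Kolmogorov--Riesz theorem, a subsequence of $v_n$ converges almost everywhere to a function $v$.

We have $v_n=0$ where $u_n\ge n^{-2i_n}$, and $v_n\ge1-o(1)$ where $u_n\le n^{-2i_n-2}$. Hence $v$ takes only the values $0$ and $1$. The hypothesis on $\{u_n\ge1\}$ also gives
\begin{equation}\label{zero}
\int_{U_h\cap\{t<\tau\}}(1-v)\ge h.
\end{equation}

\emph{Step 1: $v$ does not depend on $x$.} Let $V\Subset U$. Under (B.2), the Cauchy--Schwarz inequality and \eqref{log} give $\int_V|\nabla v_n|=O((\log n)^{-1/2})$, so $\nabla v=0$.

Under (B.1), we claim that $\omega(\rho)=o(\rho)$ in Lemma \ref{mod}, for each fixed $Z$. This is clear if $\gamma>1$. If $\gamma\le1$, then $m=1$, and $\sigma>0$ gives $2\alpha<1-1/p$, which means $e_2>1$. Also $\theta_3>0$ means $e_1>1$. This proves the claim. Since $v$ is an indicator function, it follows that
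\[
\int_V|v(t,x+y)-v(t,x)|=\int_V|v(t,x+y)-v(t,x)|^2=o(|y|).
\]
So again $\nabla v=0$. In both cases $v(t,x)=f(t)$, with $f(t)\in\{0,1\}$.

\emph{Step 2: $f$ is nonincreasing.} Fix $0\le\psi\in C_c^\infty(B)$ with integral one, and an interval $I'\Subset I$. In this step constants may depend on $U$, $\psi$ and $I'$. For $t_1<t_2$ in $I'$, the inequality $\mu_{v_n}\ge0$ gives
\[
\int\psi\,v_n(t_2)\,dx-\int\psi\,v_n(t_1)\,dx\le-\int_{t_1}^{t_2}\!\!\int\nabla\psi\cdot a_n\nabla v_n .
\]
Suppose that $t_2-t_1$ is small, and choose $k$ with $9^{-k}$ comparable to $t_2-t_1$. The field $g=c1_{(t_1,t_2)}\nabla\psi$ satisfies $\|g\|_P\le C3^{-2k/P}$ and $\|g-E_jg\|_P\le C3^{-2j/P}$. By Lemma \ref{flux}, the right side above is at most $C(t_2-t_1)^{1/P-\alpha/2}$, uniformly in $n$. The exponent is positive.

Thus $f(t_2)-f(t_1)<1$ for all sufficiently close $t_1<t_2$ in a subset of $I'$ of full measure. Since $f$ takes only the values $0$ and $1$, it is nonincreasing on that set.

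By \eqref{zero} and the two steps, $v=0$ almost everywhere in $U\cap\{t>\tau\}$. So the integral of $v_n$ over this box tends to zero. For large $n$, Proposition \ref{DG} gives $v_n(z_n)\le1/2$, and hence $s_n(z_n)\le4/5$. Then $n^{2i_n}u_n(z_n)\ge n^{-4/5}-n^{-1}\ge n^{-1}$, which contradicts \eqref{contra}.
\end{proof}

\subsection{Use of the time-reversed equation}

The usual passage from a growth lemma to the Harnack inequality requires scale invariance, or quantitative control of $c_h$. We have neither. Instead we apply Proposition \ref{growth} twice, once in each direction of time.

\begin{theorem}\label{har}
Assume {\rm(A.1)}, {\rm(A.2)}, $\theta_1,\theta_2>0$, and either {\rm(B.1)} or {\rm(B.2)}. Let $A^-,A^+\subset Q_0$ be compact, with every point of $A^-$ strictly earlier than every point of $A^+$. There is $C$, depending only on $d,p,q,\alpha,\beta,K,A^\pm$, such that every solution $u\ge0$ in $Q_0$ satisfies
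\[
\sup_{A^-}u\le C\inf_{A^+}u .
\]
\end{theorem}

\begin{proof}
Choose $0<t_1<\dots<t_6<1$ and cubes $B''\Subset B'\Subset B\Subset(0,1)^d$ such that
\[
A^-\subset(t_1,t_2)\times B'',\qquad A^+\subset(t_5,t_6)\times B''.
\]
Constants may depend on these choices. Fix $s\in(t_1,t_2)$ and put $M=\int_{B''}u(s,x)\,dx$. Let $\tilde u$ be the solution in $(s,1)\times B$ with zero lateral values and initial value $1_{B''}u(s,\cdot)$. Then $0\le\tilde u\le u$ and $\int_B\tilde u(t,x)\,dx\le M$. Theorem \ref{bdd} gives
\begin{equation}\label{up}
\tilde u\le CM\qquad\text{in }(t_3,t_4)\times B'.
\end{equation}

For $\tau\in(t_3,t_4)$, let $w\ge0$ solve $L^*w=0$ in $(0,\tau)\times B$, with zero lateral values and $w(\tau,\cdot)=1_{B'}$. Extend $w$ by the constant $1$ to $(\tau,1)\times B'$. The extension solves $L^*w=0$ in $(0,1)\times B'$, and it equals $1$ on $(t_4,t_5)\times B''$. By Lemma \ref{rev}, Proposition \ref{growth} applies to $w(1-t,x)$. It gives $w\ge c$ in $(t_1,t_2)\times B''$. Since $\int_B\tilde uw\,dx$ is constant on $[s,\tau]$,
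\[
\int_{B'}\tilde u(\tau,x)\,dx=\int_{B''}u(s,x)w(s,x)\,dx\ge cM\qquad(t_3<\tau<t_4).
\]

Together with \eqref{up}, this shows that $\tilde u\ge cM/2$ on a subset of $(t_3,t_4)\times B'$ of measure at least $c'>0$. Proposition \ref{growth}, now applied forward in time, yields $u\ge\tilde u\ge c''M$ on $A^+$. We have proved that
\[
\sup_{t_1<s<t_2}\int_{B''}u(s,x)\,dx\le C\inf_{A^+}u .
\]
Theorem \ref{bdd} in the box $(t_1,t_2)\times B''$ completes the proof.
\end{proof}

\section{Optimality of the exponents}

In this section
\[
Q^-=[\tfrac14,\tfrac38]\times[\tfrac14,\tfrac34]^d,\qquad
Q^+=[\tfrac58,\tfrac34]\times[\tfrac14,\tfrac34]^d .
\]
Constants depend only on $d,p,q,\alpha,\beta$, and $\mathbf e_i$ are the coordinate vectors of $\R^d$.

\subsection{A moving ball}

\begin{theorem}\label{ball}
Suppose $\min\{\theta_1,\theta_2\}\le0$. There are symmetric fields $a_r$, $0<r<1/4$, satisfying {\rm(A.1)} and {\rm(A.2)} with $K$ independent of $r$, and corresponding solutions $u_r\ge0$ in $Q_0$ such that
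\[
\sup_{Q^-}u_r\ge c,\qquad\int_{Q_0}u_r\le Cr^d.
\]
Conditions {\rm(A.1)} and {\rm(A.2)} hold even with the averages in \eqref{CS} in place of $\Lambda$ and $\Gamma$.
\end{theorem}

\begin{proof}
Multiplying $(\alpha,\beta,1/p,1/q)$ by a factor in $(0,1]$ strengthens (A.1) and (A.2). As the factor tends to zero, $\theta_1$ and $\theta_2$ tend to $2$. So we may assume that $\min\{\theta_1,\theta_2\}=0$. Take $\gamma,m$ from Lemma \ref{exp}; then $\sigma\le0$.

Let $t_0=1/3$, let $x_0$ be the centre of $(0,1)^d$, and put
\[
T=\frac{r^\gamma}4,\qquad
\xi=\frac1r\Big(x-x_0-\frac{t-t_0}T\mathbf e_1\Big),\qquad
\mathcal T=\{t_0-T<t<t_0,\ |\xi|<1\}.
\]
Let $\mathbf n=\xi/|\xi|$ and $\mathbf b=r^{-1}\xi_2(\mathbf n_2\mathbf e_1-\mathbf n_1\mathbf e_2)$, so that $\mathbf b\cdot\mathbf n=0$. Define $a_r$ on $\R\times\R^d$ by $a_r=I$ outside $\mathcal T$, and
\[
a_r=\frac{r^2}TA,\qquad A=I+\mathbf n\otimes\mathbf b+\mathbf b\otimes\mathbf n+2\,\mathbf b\otimes\mathbf b\qquad\text{in }\mathcal T .
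\]
Completing the square gives $A\ge I/2$. Hence $|a_r|\le5/T$ and $|a_r^{-1}|\le2T/r^2$ in $\mathcal T$.

We first construct the solution. Let $W(\xi)=(1-|\xi|^2)_+^2$. Since $W$ is radial and $A\mathbf n=\mathbf n+\mathbf b$,
\[
A\nabla W=\nabla W+r^{-1}\xi_2(\partial_2W\,\mathbf e_1-\partial_1W\,\mathbf e_2),\qquad
\dv_\xi(A\nabla W)=\Delta W-r^{-1}\partial_1W.
\]
This flux vanishes on $|\xi|=1$. Also $\Delta W+\lambda W\ge0$ for $\lambda=(d+2)^2/2$. So $\underline u=e^{-\lambda(t-t_0+T)/T}W(\xi)$ satisfies
\[
L\underline u=-T^{-1}e^{-\lambda(t-t_0+T)/T}(\Delta W+\lambda W)\le0\qquad\text{in }(t_0-T,t_0)\times\R^d .
\]
Let $u_r$ solve the Cauchy problem in $\R^d$ with initial value $\underline u$ at time $t_0-T$. By comparison, $u_r(t_0,x_0)\ge e^{-\lambda}$. Its mass is at most $Cr^d$ at all times. The initial value vanishes on $(0,1)^d$, so $u_r$, extended by zero to earlier times, is a solution in $Q_0$.

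It remains to check coarse ellipticity. Let $f_k=E_k1_{\mathcal T}$. Then $\int_{Q_0}f_k\le Cr^{d+\gamma}$. The time slices of $\mathcal T$ are balls of radius $r$, and each line $x=\text{const}$ spends time at most $2rT$ in $\mathcal T$. Since $d\ge2$, this gives
\[
\sup f_k\le C\min\{1,(3^kr)^d,9^kr^{1+\gamma}\}\le C\min\{1,9^kr^{2m}\}.
\]
Now interpolate between $L^1$ and $L^\infty$, and use $\alpha\le1-1/p$ and $\beta\le1-1/q$. By \eqref{sigma} and \eqref{gamma},
\[
\|f_k\|_p\le Cr^{(d+\gamma)/p+2\alpha m}9^{\alpha k}\le CT\,9^{\alpha k},\qquad
\|f_k\|_q\le Cr^{(d+\gamma)/q+2\beta m}9^{\beta k}\le C\frac{r^2}T9^{\beta k}.
\]
Finally, $E_k|a_r|\le1+5f_k/T$ and $E_k|a_r^{-1}|\le1+2Tf_k/r^2$. By \eqref{CS}, these bounds give (A.1) and (A.2).
\end{proof}

\subsection{A moving wall}

A stationary wall of large resistance makes $\Gamma$ large. When the wall moves, a jump across it forces dissipation, and $\Gamma$ stays under control. Yet almost no heat overtakes the wall from behind.

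\begin{theorem}\label{wall}
Suppose $q>1$ and $\theta_3\le0$. There are diagonal fields $a_n\le I$, $n\ge3$, satisfying {\rm(A.1)} and {\rm(A.2)} with $K$ independent of $n$, and corresponding solutions $u_n>0$ in $Q_0$ such that
\[
\sup_{Q^-}u_n\ge1,\qquad\inf_{Q^+}u_n\le e^{-n}.
\]
\end{theorem}

\begin{proof}
For $1\le j\le n$, let $w_j=n^{-5^j}$ and $I_j=(w_j,2w_j)$. These intervals are disjoint. Let $\kappa=w_j$ on $I_j$, and $\kappa=1$ elsewhere on $\R$, so that $\int_{I_j}\kappa^{-1}=1$. With $y=x_1-t$, put
\[
a_n=\operatorname{diag}(\kappa(y),1,\dots,1),\qquad u_n=\exp\Big(-\int_0^y\kappa^{-1}\Big).
\]
Then $\kappa\,\partial_1u_n=-u_n$ and $\partial_tu_n=-\partial_1u_n$, so $u_n$ is a solution. The set $Q^-$ contains a point with $y=-1/8$, and $Q^+$ contains a point with $y=1/8>2w_1$. This gives the two inequalities. By \eqref{CS}, $\Lambda(Q)\le1$, so (A.1) holds.

To prove (A.2), write $a=a_n$. Fix $Q=I\times B\in\D_k$, put $\ell=3^{-k}$, and let $u\in\Sol(Q)$ satisfy $\En_Q(u)=1$. Clearly $|\int_Q\partial_iu|^2\le|Q|$ for $i\ge2$. We claim that
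\begin{equation}\label{claim}
\Big|\int_Q\partial_1u\Big|^2\le C\Big(|Q|+\iota_Q\,\ell^{d+1}+\sum_{j:\,w_j>\ell}w_j^{-1}|Q\cap\{y\in I_j\}|\Big),
\end{equation}
where $\iota_Q=1$ if $Q$ meets $\{0<y<2\ell\}$, and $\iota_Q=0$ otherwise. We shall use the bounds
\begin{equation}\label{tools}
\int_Q|\psi\,\partial_1u|\le\Big(\int_Q\frac{\psi^2}\kappa\Big)^{1/2},\qquad
\int_Q\varphi(y)\le\ell^{d+1}\int_\R\varphi\quad(\varphi\ge0).
\end{equation}
They give \eqref{claim} at once if $\iota_Q=0$, or if at most two indices satisfy $w_j\le\ell$.

In the remaining case, let $j_0\le n-2$ be the first index with $w_{j_0}\le\ell$. Put
\[
w=2w_{j_0+1}=2w_{j_0}^5\le2\ell^4n^{-5}.
\]
Let $\chi=\chi(y)$ be continuous, equal to $0$ outside $(w_n,w)$, equal to $1$ on $[2w_n,w_{j_0+1}]$, and affine on $I_n$ and on $I_{j_0+1}$. Then
\[
\int_\R\kappa\chi'^2=2,\qquad\int_\R\frac\chi\kappa\le n+1.
\]
The function $1-\chi$ vanishes on all but three of the intervals $I_j$ with $j\ge j_0$. So by \eqref{tools}, $|\int_Q(1-\chi)\partial_1u|^2$ is bounded by the right side of \eqref{claim}. It remains to show
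\begin{equation}\label{inner}
\Big|\int_Q\chi\,\partial_1u\Big|\le C\ell^{(d+1)/2}.
\end{equation}

Remove the fraction $\ell/n$ from both ends of each side of $Q$. Take $\eta\in C_c^\infty(Q)$, $0\le\eta\le1$, equal to $1$ on what is left, with $|\nabla\eta|\le Cn\ell^{-2}$ and $|\partial_t\eta|\le Cn\ell^{-3}$. Then
\[
\int_Q\frac{(1-\eta)\chi}\kappa\le C(n+1)\frac\ell n\,(\ell^d+\ell^{d+1})\le C\ell^{d+1}.
\]
To see this, integrate first in $t$ on the two removed slabs normal to $\mathbf e_1$, and first in $x_1$ on the other slabs. By \eqref{tools}, it is therefore enough to prove \eqref{inner} with $\phi=\chi\eta$ in place of $\chi$.

Since $(\partial_t+\partial_1)\chi=0$, testing the equation with $\phi$ gives, for every constant $c_0$,
\begin{equation}\label{id}
\int_Q\phi\,\partial_1u=\int_Q\nabla\phi\cdot a\nabla u-\int_Q(u-c_0)\,\chi\,(\partial_t+\partial_1)\eta .
\end{equation}
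The square of the first term on the right is at most
\[
\int_Q\nabla\phi\cdot a\nabla\phi\le C\ell^{d+1}(1+wn^2\ell^{-4})\le C\ell^{d+1}.
\]

For the second term, let $\bar u(t)$ be the average of $u(t,\cdot)$ against a standard smooth probability density supported in $B$. The equation and $|a|\le1$ give $\operatorname{osc}_I\bar u\le C\ell^{-d-1}\int_Q|\nabla u|$. With Poincar\'e's inequality in $B$, this yields $\int_Q|u-c_0|\le C\ell\int_Q|\nabla u|$ for a suitable $c_0$. On almost every segment of $Q$ parallel to $\mathbf e_1$,
\[
\sup|u-c_0|\le\int\big(\ell^{-1}|u-c_0|+|\partial_1u|\big)\,dx_1 .
\]
Consequently
\[
\int_Q\chi|u-c_0|\le Cw\int_Q|\nabla u|\le Cw\Big(\int_Q\frac1\kappa\Big)^{1/2}\le Cw\,n^{1/2}\ell^{(d+1)/2}.
\]
So the second term in \eqref{id} has absolute value at most $Cwn^{3/2}\ell^{-3}\ell^{(d+1)/2}\le C\ell^{(d+1)/2}$. This proves \eqref{inner}, and hence \eqref{claim}.

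Dividing \eqref{claim} by $|Q|=\ell^{d+2}$, we get
\[
\Gamma_k\le C\Big(1+\ell^{-1}1_{\{|y|<4\ell\}}+\sum_{j:\,w_j>\ell}w_j^{-1}E_k1_{\{y\in I_j\}}\Big).
\]
Since $q>1$ and $w_{j+1}\le w_j/2$, it follows that
\[
\|\Gamma_k\|_q\le C\ell^{-1+1/q}+C\sum_{j:\,w_j>\ell}w_j^{-1+1/q}\le C3^{(1-1/q)k}\le C3^{2\beta k}.\qedhere
\]
\end{proof}

\subsection{The exact range}

We can now state the main result.

\begin{theorem}\label{main}
Let $d\ge2$, $p,q\in[1,\infty]$ and $\alpha,\beta\ge0$. Say that an estimate holds \emph{uniformly} if, for every $K$, it holds with one constant $C$ for all fields satisfying {\rm(A.1)} and {\rm(A.2)}.
\begin{itemize}
\item[\rm(i)] The estimate $\sup_{Q^-}|u|\le C\int_{Q_0}|u|$ for solutions of \eqref{eq} holds uniformly if and only if $\theta_1,\theta_2>0$.
\item[\rm(ii)] The estimate $\sup_{Q^-}u\le C\inf_{Q^+}u$ for nonnegative solutions of \eqref{eq} holds uniformly if and only if $\theta_1,\theta_2,\theta_3>0$.
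\end{itemize}
Both ranges are unchanged if only symmetric fields are allowed.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems \ref{bdd} and \ref{har}. If $\min\{\theta_1,\theta_2\}\le0$, the solutions of Theorem \ref{ball} violate both estimates, since $\inf_{Q^+}u_r\le|Q^+|^{-1}\int_{Q_0}u_r\to0$. If $\theta_1,\theta_2>0$ and $\theta_3\le0$, then $q>1$ by Lemma \ref{exp}, and Theorem \ref{wall} shows that the estimate in (ii) does not hold uniformly. All the fields in these examples are symmetric.
\end{proof}

As a particular case, let $s\le d+2$, and consider the symmetric fields with
\[
a\ge I,\qquad\int_Q|a|\le K3^{-sk}\quad\text{for all }k\ge0\text{ and }Q\in\D_k .
\]
This class contains regularizations of conductivities carried by space-time measures of parabolic dimension $s$, whose $L^{1+\delta}$ norms need not be bounded for any $\delta>0$. By \eqref{CS}, we may take $p=q=\infty$, $\beta=0$ and $2\alpha=d+2-s$. For these exponents the fields of Theorem \ref{ball} have $\gamma=2$, and so satisfy $a_r\ge I$. Hence the Harnack inequality holds uniformly in this class if and only if $s>d+2/3$.

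\end{document}
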